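\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
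\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Product-quotient components with $p_g=0$]{The classification of the product-quotient surfaces with $p_g=0$ and $K^2>0$ which form components of the moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Many constructions of complex surfaces of general type with $p_g=0$ are known. It is usually harder to decide whether a construction gives a whole component of the Gieseker moduli space $\fM$. In this article we answer this question for all the surfaces classified by Bauer and Pignatelli in \cite{BP12}.

\begin{defin}
Let a finite group $G$ act faithfully on two curves $C_1,C_2$ of genus at least two, and diagonally on $Z=C_1\times C_2$. The minimal resolution $S$ of $X=Z/G$ is a \emph{product-quotient surface}, and $X$ is its \emph{quotient model}.
\end{defin}

If $S$ is of general type with $p_g=0$, then $C_i/G\cong\PP^1$. The \emph{signature} $t_i$ is the list of the branching indices of $C_i\to\PP^1$. A \emph{family} is obtained by moving the branch points and keeping the monodromy. If $t_1,t_2$ have lengths $r,s$, the family depends on
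$$d:=r+s-6$$
parameters. Our starting point is the following classification.

\begin{theo}[\cite{BP12}, completing \cite{BCG,BCGP}]\label{old}
The product-quotient surfaces with $p_g=0$ and $K_S^2>0$ form $73$ families. Of these, $72$ consist of minimal surfaces, and are listed in \cite[tables 1, 2]{BP12}. The last one is a single surface, whose minimal model has $K^2=3$. The $13$ families with $K_S^2=8$ are connected components of $\fM$.
\end{theo}

The last assertion rests on Catanese's work on free actions \cite{Ca00}. For the other $60$ families $X$ is singular, and \cite{BP12} leaves their position in $\fM$ open. We prove the following.

\begin{theo}\label{main}
Let $\fF\subset\fM$ be the image of one of the $73$ families.
\begin{enumerate}
\item $\fF$ has dimension $d$.
\item The following are equivalent:
\begin{itemize}
\item[a)] the closure of $\fF$ is an irreducible component of $\fM$;
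\item[b)] $\fF$ is a connected component of $\fM$;
\item[c)] $K_S^2=8$, or the family is one of the nine in table \ref{yes}.
\end{itemize}
\item The families in table \ref{yes} give nine distinct connected components. For every surface $S$ in them, the base of the Kuranishi family is
$$\Def(S)\cong
\begin{cases}
(\CC^d,0)\times\operatorname{Spec}\CC[u,v]/(u^2,v^2)&\text{if }K_S^2=6,\\
(\CC^d,0)\times\operatorname{Spec}\CC[u,v]/(uv,u^3+v^3)&\text{if }K_S^2=5.
\end{cases}$$
\end{enumerate}
\end{theo}

In the tables, exponents in a signature denote repetitions, and $N$ is the number of families in a line. There are two families with $K_S^2=5$ and $G=\fA_5$. The one in table \ref{yes} has non conjugate local monodromies at the two branch points of index $5$; it is the one with $\pi_1(S)=\ZZ_5\times Q_8$.

\begin{table}[ht]
\caption{The connected components with singular quotient model}\label{yes}
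\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$K_S^2$&$t_1$&$t_2$&$G$&$N$&$d$\\
\hline\hline
6&$2,7^2$&$3^2,4$&$PSL(2,7)$&2&0\\
6&$2,5^2$&$3^2,4$&$\fA_6$&2&0\\
6&$2,5^2$&$2,3^3$&$\fA_5$&1&1\\
\hline
5&$4^2,6$&$2^3,3$&$\ZZ_2\times\fS_4$&1&1\\
5&$3,4^2$&$2^3,3$&$\ZZ_2^4\rtimes\fS_3$&1&1\\
5&$3,5^2$&$2^3,3$&$\fA_5$&1&1\\
5&$2,5,6$&$3,4^2$&$\fS_5$&1&0\\
\hline
\end{tabular}
\end{table}

\begin{cor}
Exactly five of the surfaces in theorem \ref{old} with singular quotient model are rigid: four with $K_S^2=6$ and one with $K_S^2=5$. They have $h^1(T_S)=2$. In particular, there are rigid but not infinitesimally rigid surfaces of general type with $p_g=0$.
\end{cor}

\begin{rem}
1) The first rigid but not infinitesimally rigid manifolds were found by Bauer and Pignatelli \cite{BP21}. Their surfaces are product-quotient surfaces with $p_g\geq6$. An example with ample canonical class is in \cite{BBP}. We know of no earlier example with $p_g=0$.

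2) For $38$ families an elementary count of parameters shows that a) fails. Two further families, with $K_S^2=4$, lie in the component of the Keum--Naie surfaces, by Bauer and Catanese \cite{BC}. The new content of theorem \ref{main} concerns the other $20$ families with singular quotient model. The answer cannot be read from $K_S^2$ and $d$. For instance, the surface with $K_S^2=6$, $d=0$ and $G=\ZZ_2\times\fS_5$ is not rigid.

3) We do not describe the components containing the $51$ families for which a) fails. Nor do we treat the non minimal surfaces with $K_S^2\leq0$, studied in \cite{BP16}. Apart from theorem \ref{old}, we use no computer calculation.
\end{rem}

We now outline the proof. The first order obstructions to deforming the singularities of $X$ are dual to a linear map $\Phi$, which evaluates jets of invariant differentials at the fixed points. This approach goes back to Burns--Wahl \cite{BW}, Kas \cite{Kas} and Catanese \cite{Ca89}; for nodes it is the rigidity criterion of \cite{BP21}. We show that $\Phi$ is surjective for every surface in table \ref{yes}. For twelve other families we find a group of automorphisms with more invariant local deformations than invariant obstructions. One family escapes both methods. There we smooth two nodes by attaching a rational tail to a curve in $\overline{\mathcal M}_4$, in the spirit of \cite{GHS}.

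The paper has six sections. Section \ref{back} introduces $\Phi$. Sections \ref{six} and \ref{five} treat the surfaces in table \ref{yes}. Sections \ref{not} and \ref{exc} treat the remaining families. In section \ref{closed} we prove closedness and conclude.

\section{Theoretical background}\label{back}

We write $K_i$ for the canonical class of $C_i$. If $S$ is minimal, the map from $\Def(S)$ to the germ of $\fM$ at $[S]$ is finite and surjective.

\begin{lemma}\label{KS}
For a family of product-quotient surfaces the Kodaira--Spencer map is injective. The same holds for the quotient models and their partial resolutions.
\end{lemma}

\begin{proof}
The tangent space to the parameter space is $H^1(T_Z)^G$. Let $Z^0\subset Z$ be the locus where $G$ acts freely. Its complement is finite, so $H^1(T_Z)^G$ injects into $H^1(T_{Z^0})^G=H^1(T_{Z^0/G})$. Thus a nonzero tangent vector deforms already the open set $Z^0/G$ non trivially.
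\end{proof}

\subsection{The obstruction map}
We assume here that the singularities of $X$ are either nodes, or one point $P$ of type $\frac13(1,1)$ and one point $Q$ of type $\frac13(1,2)$. In the first case we put $Y=X$. In the second, $Y\to X$ is the minimal resolution of $P$ only, with exceptional curve $E$. So $Y$ has only rational double points. Put
$$\cA:=H^0(\Omega^1_Z(K_Z))^G=\bigl(H^0(2K_1)\otimes H^0(K_2)\bigr)^G\oplus\bigl(H^0(K_1)\otimes H^0(2K_2)\bigr)^G.$$
Over each singular point choose a point of $Z$, and coordinates $z$ on $C_1$, $w$ on $C_2$ which linearize its stabilizer. An element of $\cA$ is locally
$$f\,dz^2dw+g\,dz\,dw^2,\qquad f=\sum f_{ij}z^iw^j,\quad g=\sum g_{ij}z^iw^j.$$
We also use the letters $f$ and $g$ for elements of the first and second summand of $\cA$.

\begin{defin}
The map $\Phi\colon\cA\to\cL$ has one component $f_{01}-g_{10}$ for each node, two components $f_{00}$, $g_{00}$ for $P$, and two components $f_{01}-g_{10}$, $f_{12}-g_{21}$ for $Q$. Here $\cL$ is the vector space with these coordinates.
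\end{defin}

\begin{prop}\label{seq}
There is a natural exact sequence
$$0\to\Ext^2(\Omega^1_Y,\hol_Y)^*\to\cA\xrightarrow{\Phi}\cL\to\Ext^1(\Omega^1_Y,\hol_Y)^*\to\bigoplus_{i=1}^2H^0(2K_i)^G\to0.$$
The last space has dimension $d$.
\end{prop}

\begin{proof}
Let $\beta\colon\tilde Z\to Z$ be the blow up of the points over $P$, with exceptional divisor $\tilde E$. Then $Y=\tilde Z/G$. Let $\mathcal F$ be the reflexive hull of $\Omega^1_Y(\log E)(K_Y)$. Near $\tilde E$, the sheaf $\Omega^1_Y(\log E)$ pulls back to $\beta^*\Omega^1_Z(\tilde E)$, and $K_Y$ pulls back to $\beta^*K_Z-\tilde E$. Hence $\mathcal F$ is the invariant direct image of $\beta^*\Omega^1_Z(K_Z)$. By K\"unneth's formula, $H^0(\mathcal F)=\cA$ and $H^1(\mathcal F)=\bigoplus H^0(2K_i)^G$.

The sheaf $\Omega^1_Y$ is torsion free, since $Y$ is a normal local complete intersection. Consider the quotient $\mathcal F/\Omega^1_Y(K_Y)$. Along $E$ the residue identifies it with $\hol_E(K_Y)=\hol_{\PP^1}(1)$, and the residue of a form is $f_{00}z+g_{00}w$. At a point of type $\frac1n(1,n-1)$, the sheaf $\Omega^1_Y$ is generated by $d(z^n)$, $d(w^n)$, $d(zw)$. The invariant $1$-forms modulo these have the basis
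$$(zw)^kw\,dz\equiv-(zw)^kz\,dw,\qquad0\leq k\leq n-2.$$
So the quotient has $H^0=\cL$ and $H^1=0$. We conclude by Serre duality.
\end{proof}

Burns and Wahl \cite{BW} show that $\Def(S)$ is obtained from $\Def(Y)$ by a finite base change. Namely, one maps $\Def(Y)$ to the product of the versal deformation spaces of the singularities, and pulls back the Weyl group covering of this product.

\begin{cor}\label{crit}
1) If $\Phi$ is surjective, then all small deformations of $S$ belong to its family. Moreover, $\Def(S)$ is the product of $(\CC^d,0)$ with the fibre over $0$ of the Weyl group covering.

2) Let $H\subset\Aut(C_1)$ commute with $G$ and act trivially on $H^0(2K_1)^G$. Let $H$ act on $Y$ through the first factor. Then
$$\dim\Def(S)\geq d+\dim\cL^H-\dim\cA^H.$$
\end{cor}

\begin{proof}
1) The tangent space of $\Def(Y)$ has dimension $d$. By lemma \ref{KS}, $\Def(Y)$ is the smooth parameter space of the family, along which the singularities are constant.

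2) The Kuranishi map $\Ext^1\to\Ext^2$ of $Y$ can be chosen $H$-equivariant. Restricting it to the invariant subspaces, we get $\dim\Def(Y)\geq\dim(\Ext^1)^H-\dim(\Ext^2)^H$. Now use proposition \ref{seq}.
\end{proof}

\subsection{Differentials with values in a representation}
Let $C\to\PP^1$ be a $G$-cover with spherical generators $h_1,\dots,h_r$ of orders $m_1,\dots,m_r$. For a self-dual representation $V$ put $\mu_k(V)=\dim(H^0(kK_C)\otimes V)^G$. Let $n_j$ be the multiplicity of $\exp(2\pi i/m_j)$ as an eigenvalue of $h_j$ on $V$. The Chevalley--Weil formulae read
\begin{align}
2\mu_1(V)&=\sum_j\codim V^{h_j}-2\codim V^G,\label{CW1}\\
\mu_2(V)&=\mu_1(V)-\dim V^G+(r-2)\dim V-\sum_jn_j.\label{CW2}
\end{align}
We denote equivariant $V$-valued $1$-forms on $C_i$ by $\omega_i$, and equivariant quadratic differentials by $\xi_i$. A prime denotes the derivative in a coordinate linearizing the stabilizer. An invariant bilinear form on $V$ gives elements $f=\langle\xi_1,\omega_2\rangle$ and $g=\langle\omega_1,\xi_2\rangle$ of $\cA$. At a fixed point $(a,b)$ we have
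$$f_{01}=\langle\xi_1(a),\omega_2'(b)\rangle,\qquad g_{10}=\langle\omega_1'(a),\xi_2(b)\rangle.$$

We shall often write down an explicit pair of $G$-curves. By theorem \ref{old}, the group, the signatures and the singularities then identify the line of \cite[table 1]{BP12} to which the quotient belongs. The only ambiguity concerns the two families with $K_S^2=5$ and $G=\fA_5$, which we distinguished in the introduction.

\section{The components with $K^2=6$}\label{six}

In this section $X$ has two nodes, so $\cL=\CC^2$.

\subsection{The groups $PSL(2,7)$ and $\fA_6$}

\begin{prop}\label{rigid6}
The map $\Phi$ is surjective for the four surfaces with $K_S^2=6$ and $G=PSL(2,7)$ or $\fA_6$.
\end{prop}

\begin{proof}
Put $p=7$, resp. $p=5$. The group $G$ acts on $\PP^2=\PP(V)$ and preserves a smooth sextic $\Gamma=\{F=0\}$. This is the Hessian of the Klein quartic, resp. the invariant sextic of the Valentiner group. Its signature is $(2,4,p)$.

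Pull $\Gamma\to\PP^1$ back by the double cover branched at the points of index $2$ and $4$, and normalize. We get a $G$-curve of signature $(2,p,p)$, \'etale over $\Gamma$. By Frobenius' character formula, $G$ has $336$, resp. $2880$, triples of orders $(2,p,p)$ with product $1$. In the second case $12\cdot120$ of them lie in the twelve subgroups $\fA_5$. So in both cases there are exactly $|\Aut G|$ generating triples, and we may assume that this curve is $C_1$.

Let $b\in C_2$ be fixed by an element $\sigma$ of order $4$. Then $\sigma$ has two fixed points $a_1,a_2$ on $\Gamma$, and exchanges the two preimages of each of them in $C_1$. Thus the nodes lie over $(a_1,b)$ and $(a_2,b)$, and we may compute on $\Gamma\times C_2$.

We use two irreducible orthogonal representations. The first is $\mathfrak{sl}(V)$ with the trace form. The second is the quotient $U$ of $\Sym^3V$ by the kernel of the bilinear form obtained by polarizing $F$. It has dimension $7$, resp. $10$. Since $\sigma$ has eigenvalues $1,i,-i$ on $V$, its $(-1)$-eigenspace in either representation is a non degenerate plane. All the vectors $\xi_1(a_j)$, $\omega_1'(a_j)$, $\xi_2(b)$, $\omega_2'(b)$ below lie in these planes. In such a plane, a nonzero isotropic vector is orthogonal only to its multiples.

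\emph{The differentials on $\Gamma$.} Since $K_\Gamma=\hol(3)$, we can take $\xi_1=x\otimes dF(x)$ with values in $\mathfrak{sl}(V)$, and $\omega_1=x^3$ with values in $U$. The vectors $\xi_1(a_1)$, $\xi_1(a_2)$ are nilpotent of rank one with different images. So they span the two isotropic lines.

The number $\langle\omega_1',\omega_1'\rangle$ is a nonzero multiple of $F(x,x,x,x,x',x')$, so it vanishes only at the flexes. The divisor of flexes is invariant of degree $72$. The orbit of $a_j$ has $42$, resp. $90$ points, and in the first case $30$ is not a sum of orbit lengths $24,42,84,168$. Hence $a_j$ is not a flex, and $\omega_1'(a_j)$ is not isotropic.

\emph{The differentials on $C_2$.} By \eqref{CW1}, $2\mu_1(\mathfrak{sl}(V))=3\cdot6-16=2$. By \eqref{CW2}, $\mu_2(U)\geq7-3\cdot2$, resp. $10-3\cdot3$. So there are a nonzero $\omega_2$ with values in $\mathfrak{sl}(V)$ and a nonzero $\xi_2$ with values in $U$.

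The orbit of $b$ has $|G|/4=\deg3K_2$ points, hence $\xi_2(b)\neq0$. If $\omega_2'(b)=0$, the cubic differential $\omega_2\wedge\omega_2'$ vanishes on this orbit, so it is zero or has constant direction. The values of $\omega_2$ then span at most a plane, which contradicts irreducibility. Hence $\omega_2'(b)\neq0$.

A curve of signature $(3,3,4)$ has no invariant quadratic or quartic differentials. Therefore $\langle\xi_2,\xi_2\rangle=0$ and $\langle\omega_2,\omega_2\rangle=0$. The latter makes $\langle\omega_2',\omega_2'\rangle$ an invariant quartic differential, which vanishes too. So $\xi_2(b)$ and $\omega_2'(b)$ are isotropic.

It follows that $\Phi\langle\xi_1,\omega_2\rangle$ has exactly one nonzero component, whereas $\Phi\langle\omega_1,\xi_2\rangle$ has two. These vectors span $\CC^2$.
\end{proof}

\subsection{The group $\fA_5$}
Let $V_4$, $V_5$ be the irreducible representations of $\fA_5$ of dimension $4$ and $5$. Put $\tau=(13)(24)$ and $\kappa=(12)(34)$. On a curve $C_2$ of signature $(2,3^3)$, the involution $\tau$ has two fixed points $b$, $\kappa b$. Let $T$ be a coordinate on $C_2/G$ with its pole at their image.

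\begin{lemma}\label{residues}
There is a form $\omega$ in the $V_5$-isotypic part of $H^0(K_2)$ such that $\Res_bT\omega\neq\Res_{\kappa b}T\omega$.
\end{lemma}

\begin{proof}
Let $\fA_4$ be the stabilizer of the letter $1$. The curve $C_2/\fA_4$ is rational. Choose on it a coordinate $u$ with $u(b)=0$, $u(\kappa b)=\infty$, and with the simple pole of $T$ at $u=1$. The function $T(u)$ has double poles at $0,\infty$ and three triple points. So
$$dT=\frac{R(u)^2\,du}{u^3(u-1)^2},\qquad R=r_0+r_1u+r_2u^2+r_3u^3,\quad r_0r_3\neq0.$$
The residues of $dT$ at $1$ and $0$ vanish, that is,
\begin{equation}\label{nores}
r_2+3r_3=3r_0+r_1,\qquad(r_0+r_1)^2+2r_0(r_0+r_1+r_2)=0.
\end{equation}

The quotient of $C_2$ by the Klein subgroup of $\fA_4$ is a cyclic triple cover $y^3=AB^2$ of the $u$-line, with $A,B$ monic and coprime. The roots of $AB$ are the six simple points over the finite critical values $T_j$ of $T$. Thus $\prod(T-T_j)$ is a constant multiple of $R^3AB/(u^6(u-1)^3)$. This gives, for some $c\neq0$,
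\begin{equation}\label{expand}
\frac{T^2}{AB}=
\begin{cases}
c\,\bigl(r_0u^{-4}-(r_0+r_1)u^{-3}+\cdots\bigr)&\text{at }0,\\
c\,\bigl(r_3u^{-2}-(r_2+r_3)u^{-3}+\cdots\bigr)&\text{at }\infty.
\end{cases}
\end{equation}
Both non trivial characters of $\fA_4$ induce $V_5$. So their eigenspaces in $H^0(K_2)$ have the same dimension, whence $\deg A=\deg B=3$, and they lie in the $V_5$-isotypic part. With $\tilde y=AB/y$, they have the bases $du/y$, $u\,du/y$ and $du/\tilde y$, $u\,du/\tilde y$.

Suppose that the lemma fails. The equality of the residues for $du/y$ and $u\,du/y$ says that, up to a common constant,
$$T/y=u^{-2}-\lambda u^{-1}+\cdots\ \text{ at }b,\qquad T/y=\lambda u^{-1}-u^{-2}+\cdots\ \text{ at }\kappa b$$
for some $\lambda$. The same holds for $\tilde y$ with some $\tilde\lambda$. Multiplying and comparing with \eqref{expand}, we get
$$r_0\lambda\tilde\lambda=r_3,\qquad r_0(\lambda+\tilde\lambda)=r_0+r_1=r_2+r_3.$$
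By \eqref{nores}, $r_0=r_3$ and $r_1=r_2$. Normalize $r_0=1$ and put $\alpha=1+r_1$. Then $\alpha^2+4\alpha=2$, $\lambda+\tilde\lambda=\alpha$ and $\lambda\tilde\lambda=1$. Applying an automorphism of the field $\CC$ to all the data, we may assume $\alpha=\sqrt6-2$. As $\alpha^2<4$, the number $\tilde\lambda-\lambda$ is not real.

On the other hand $R(-1)=0$, and after a translation
$$T=\frac{(u+1)^3\bigl(u^2+(4\alpha-4)u+1\bigr)}{2u^2(u-1)}.$$
This function is real and determines the triple cover, so complex conjugation preserves $\{A,B\}$. The quadratic factor divides $AB$ and has real roots, because $4\alpha-4<-2$. Hence conjugation cannot exchange $A$ and $B$, and both are real. But $(\tilde y/y)^3=A/B$ gives $3(\tilde\lambda-\lambda)=(A'/A-B'/B)(0)$, a contradiction.
\end{proof}

\begin{prop}\label{A56}
The map $\Phi$ is surjective for every surface of the family with $K_S^2=6$ and $G=\fA_5$.
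\end{prop}

\begin{proof}
Here $C_1$ is Bring's curve $\sum x_i=\sum x_i^2=\sum x_i^3=0$, canonically embedded in $\PP(V_4)$. The nodes are the images of $(a,b)$ and $(\kappa a,b)$, where $a=(1,i,-1,-i,0)$. We transport the coordinate $z$ from $a$ to $\kappa a$ by $\kappa$.

Let $\omega_1$ be the $V_4$-valued form giving the embedding. The vector $\omega_1'(a)$ is nonzero, $\tau$-invariant, and lies on the tangent line at $a$. So it is a multiple of $(1,1,1,1,-4)$, which is also $\kappa$-invariant. The orbit $D$ of $b$ has degree $30=\deg K_2$. Hence $H^1(2K_2-D)$ has dimension at most one, and $G$ acts trivially on it. Therefore every vector of $V_4^\tau$ is of the form $\xi_2(b)$. It follows that $(1,1)$ lies in the image of $\Phi$.

The quadric $(x_1-x_4)(x_3-x_5)$ generates a copy of $V_5$ in $H^0(2K_1)$, and takes different values at the vectors $a$ and $\kappa a$. This gives a $V_5$-valued $\xi_1$ with $(1-\kappa)\xi_1(a)\neq0$. This vector spans the line of $V_5$ on which $\tau=1$ and $\kappa=-1$.

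If $\Phi$ is not surjective, this line is orthogonal to $\omega_2'(b)$ for every $V_5$-valued $\omega_2$. Then $\omega_2'(b)$ is $\kappa$-invariant. In the coordinate with $T=w^{-2}$ we have $\omega_2'(b)=\Res_bT\omega_2$, so this contradicts lemma \ref{residues}.
\end{proof}

\section{The components with $K^2=5$}\label{five}

Now the singular points are $P$ and $Q$. We put
$$J(f)=(f(P);f_{01},f_{12}),\qquad J(g)=(g(P);g_{10},g_{21}),$$
where the last two entries are computed at $Q$. The map $\Phi$ is surjective as soon as the following two conditions hold:
\begin{itemize}
\item[i)] there are an $f$ and a $g$ which do not vanish at $P$;
\item[ii)] there are two forms, each of either kind, which vanish at $P$ and have linearly independent $J$.
\end{itemize}

\begin{prop}\label{K5}
Conditions i) and ii) hold for every surface with $K_S^2=5$ in table \ref{yes}.
\end{prop}

The proof occupies the rest of this section. We write $\zeta=e^{2\pi i/3}$ and $\sqrt{-3}=\zeta-\zeta^2$.

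\subsection{The two solvable groups}
Fix $\nu\in\CC^*$ with $\nu^6\neq1$. For $k\in\ZZ_3$ put $c_k=\zeta^k\nu+\zeta^{-k}\nu^{-1}$, and set
$$R(x)=\sqrt{1+x+x^2},\quad e(x)=\sqrt{1-c_0x+x^2},\quad\Pi=(1-\nu^{-3}w^3)(1-\nu^3w^3).$$
The square roots are the power series with constant term $1$. We define the function fields of $C_1$, $C_2$ as subfields of $\CC((z))$, $\CC((w))$, which marks points $a\in C_1$, $b\in C_2$. The group $\fS_3$ acts by
$$\rho(z,w)=(\zeta z,\zeta^{-1}w),\qquad\kappa(z,w)=(1/z,1/w).$$
On the radicals, $\kappa$ acts by the rules $R(1/x)=-R(x)/x$ and $e(1/x)=e(x)/x$. They respect the relation $R(x)R(\zeta x)R(\zeta^2x)=1-x^3$.

In both cases $G=M\rtimes\fS_3$ with $M$ an elementary abelian $2$-group, and $C_2/M$ is the $w$-line. The stabilizers on $C_2$ have order $3$ over $w=0$, and order $2$ over $w=1,-1,\nu$. As $\nu$ varies, we get all positions of the four branch points. Only the elements of order $3$ have fixed points on both curves, and $Q$, $P$ are the images of $(a,b)$, $(a,\kappa b)$.

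It suffices to write down holomorphic forms invariant under $M$ and $\kappa$, since averaging over $\langle\rho\rangle$ does not change $J$. The value at $P$ is found by applying $\kappa$ to the second factor and setting $z=w=0$.

\medskip\noindent
\underline{$G=\ZZ_2\times\fS_4$.} Adjoin to $\CC(z)$ the three radicals $\varepsilon_k=R(\zeta^kz^4)$, and to $\CC(w)$ the three radicals $e_k=e(\zeta^{-k}w)$. The group $M$ is generated by the even sign changes, acting in the same way on the $\varepsilon_k$ and the $e_k$, and by the involution
$$(z,\varepsilon_k;w,e_k)\mapsto(-z,\varepsilon_k;w,-e_k).$$
Then $C_1$ has signature $(4^2,6)$. The forms
$$f=\frac1{\varepsilon_0e_1e_2},\quad g_0=\frac{(z^2+w)e_0}{\varepsilon_0\Pi},\quad g_1=\frac{z\,e_1e_2}{\varepsilon_0\Pi},\quad g_2=\frac{(1+z^2w)e_0}{\varepsilon_0\Pi}$$
are holomorphic and invariant under $M$ and $\kappa$. We have $f(P)=-1$, $g_0(P)=1$, $J(g_1)=(0;1,0)$ and $J(g_2)=(0;0,1)$. This proves i) and ii).

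\medskip\noindent
\underline{$G=\ZZ_2^4\rtimes\fS_3$.} Adjoin to $\CC(z)$, resp. $\CC(w)$, the radicals
$$\alpha_k=R(\zeta^kz),\quad\beta_k=R(-\zeta^kz),\quad\text{resp.}\quad\gamma_k=R(\zeta^{-k}w/\nu),\quad\delta_k=R(\zeta^{-k}\nu w).$$
The group $M=\ZZ_2^4$ acts by even sign changes on the $\alpha_k$ and on the $\beta_k$. It acts on $\gamma_k$ as on $\alpha_{k+1}\beta_{k+2}$, and on $\delta_k$ as on $\alpha_{k+2}\beta_{k+1}$. Then $C_1$ has signature $(3,4^2)$. The following forms are holomorphic and invariant under $M$ and $\kappa$. We compute $J$ from $R(x)^{-1}=1-\frac x2-\frac{x^2}8+\cdots$.
\begin{align*}
f_1&=\frac1{(1+z^3)\alpha_0\gamma_1\delta_2},&J(f_1)&=\Bigl(-1;-\frac{c_1}2,\frac{c_1^2-4}{16}\Bigr),\\
f_2&=\frac1{(1-z^3)\beta_0\gamma_2\delta_1},&J(f_2)&=\Bigl(-1;-\frac{c_2}2,\frac{4-c_2^2}{16}\Bigr),\\
g_0&=\frac{\gamma_0\delta_0}{\alpha_0\beta_0\Pi},&J(g_0)&=\Bigl(1;0,-\frac{c_0}4\Bigr),\\
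g_1&=\frac1\Pi\Bigl(\frac{\gamma_0}{\alpha_1\beta_2}-\frac{w\delta_0}{\nu\alpha_2\beta_1}\Bigr),&J(g_1)&=\Bigl(1;-\frac{\sqrt{-3}}2,\frac1{16\nu}\Bigr),\\
g_2&=\frac1\Pi\Bigl(\frac{\delta_0}{\alpha_2\beta_1}-\frac{\nu w\gamma_0}{\alpha_1\beta_2}\Bigr),&J(g_2)&=\Bigl(1;\frac{\sqrt{-3}}2,\frac\nu{16}\Bigr).
\end{align*}
Condition i) is clear. If $c_0\neq0$, condition ii) follows from
$$J(g_2-g_1)=\Bigl(0;\sqrt{-3},\frac{\nu-\nu^{-1}}{16}\Bigr),\qquad J(g_1+g_2-2g_0)=\Bigl(0;0,\frac{9c_0}{16}\Bigr).$$
If $c_0=0$, then $\nu^2=-1$ and $c_1=-c_2=\sqrt{-3}\,\nu$. In this case $J(g_2-g_1)=(0;\sqrt{-3},\nu/8)$ and $J(f_1-f_2)=(0;-\sqrt{-3}\,\nu,-1/8)$. Their determinant is $-\sqrt{-3}/4\neq0$.

\subsection{The group $\fA_5$}\label{A55}
Let $C_1$ be the Galois closure of $t=x^3(x-1)^2$, with roots $x_1,\dots,x_5$. It is an $\fS_5$-curve of genus $9$, branched with indices $6,5,2$ over $0$, $\infty$ and a third point $t_0$. For $\fA_5$ it has signature $(3,5^2)$. The two local monodromies of order $5$ are conjugate by an odd permutation, hence not conjugate in $\fA_5$.

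Put $u_i=x_i(x_i-1)$. At a suitable point $a$, with $t=z^6$, we have modulo $z^6$, for $k=1,2,3$,
\begin{align*}
x_k&=\zeta^kz^2+\tfrac23\zeta^{2k}z^4,&x_4&=1+z^3,&x_5&=1-z^3,\\
u_k&=-\zeta^kz^2+\tfrac13\zeta^{2k}z^4,&u_4&=z^3,&u_5&=-z^3.
\end{align*}
Consider
$$\theta=\frac{dt^2}{t^2(t-t_0)},\qquad\vartheta=\frac{dt}{\prod_{i<j}(x_i-x_j)}.$$
At $a$ they equal $z^{-2}dz^2$ and $z^{-4}dz$, up to units in $\CC\{z^6\}$. They are regular outside the orbit of $a$. Over $\infty$, where the $x_i$ have simple poles, they vanish to order $3$ and $4$. Put $\Delta_{ijk}(x)=(x_j-x_i)(x_k-x_i)(x_k-x_j)$. Then
$$\Delta_{ijk}(x)\,\theta,\qquad x_ix_j(x_j-x_i)\,\theta,\qquad u_iu_j\,\vartheta$$
are holomorphic.

For $C_2$ we use the quintic del Pezzo surface $\Sigma=(\PP^1)^5/\!/SL_2$. The sections of $-nK_\Sigma$ are the invariants of five points $y_1,\dots,y_5$ of degree $2n$ in each point. Every curve of genus $6$ with a faithful $\fA_5$-action is equivariantly isomorphic to an invariant member of $|-2K_\Sigma|$, i.e., to a member of the Wiman--Edge pencil \cite{DFL}. So $C_2\subset\Sigma$ and $K_2=-K_\Sigma|_{C_2}$.

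The curve $C_2$ cuts on the line $\{y_4=y_5\}$ an $\fS_3$-invariant divisor of degree $2$. Thus it meets this line transversally at the two fixed points $b$, $b'$ of $(123)$. At these points we use the coordinates $(v,w)$ given by
$$y_4=v+w,\quad y_5=v-w,\qquad y_k=\zeta^{-k}\ \text{ at }b,\quad y_k=\zeta^k\ \text{ at }b'.$$
Then $Q$, $P$ are the images of $(a,b)$, $(a,b')$. Near $b$ the curve $C_2$ is $v=\lambda w+\cdots$. Passing from sections of $-K_\Sigma$ to multiples of $dw$ introduces only a unit of $\CC\{w^3\}$. We compute $J$ up to one nonzero factor at $P$ and one at $Q$. In the expansions below, $(k,l,m)$ is a cyclic permutation of $(1,2,3)$.

\emph{The forms $f$.} Let $\Psi_{ijk}=\Delta_{ijk}(y)(y_p-y_q)^2\in H^0(-K_\Sigma)$, where $p<q$ are the two remaining indices. The forms
\begin{align*}
f^-&=\theta\sum_{i<j<k}\Delta_{ijk}(x)\Psi_{ijk},\\
f^+&=\theta\sum_{i<j<k}\sgn(p,q,i,j,k)\,x_px_q(x_q-x_p)\Psi_{ijk}
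\end{align*}
are $\fA_5$-invariant. To first order in $(v,w)$ we have $\Psi_{lm5}=(y_m-y_l)(y_k+y_5-2y_4)$, and similarly with $4$ and $5$ exchanged. Hence $f^-(P)=2\sum_k(y_m-y_l)^2y_k=-18$. Moreover, modulo $z^2$,
$$f^+=\sum_k\zeta^k(\Psi_{lm5}-\Psi_{lm4})-2z\Psi_{123}.$$
To first order, $\Psi_{lm5}-\Psi_{lm4}=-6(y_m-y_l)w$. At $b$ we have $\zeta^k(y_m-y_l)=\sqrt{-3}$ and $\Psi_{123}=12\sqrt{-3}\,w^2$. Therefore
\begin{equation}\label{fplus}
J(f^+)=(0;-18\sqrt{-3},-24\sqrt{-3}),\quad\text{a multiple of }(0;3,4).
\end{equation}

\emph{The forms $g$.} The twelve unoriented pentagons on $\{1,\dots,5\}$ form two $\fA_5$-orbits. Let $g_1$ be the sum of
$$\vartheta\cdot\sum_{ij\in\pi}u_iu_j\cdot\prod_{ij\in\pi}(y_i-y_j)^2$$
over the pentagons $\pi$ in the orbit of $(4,1,5,2,3)$, where $ij$ runs over the edges of $\pi$. Let $g_2$ be the sum over the other orbit.

The pentagons with the edge $45$ contribute multiples of $w^2$, which do not affect $J$. The other pentagons in $g_1$ are the three $(4,k,5,l,m)$. Modulo $z^3$, and to first order in $(v,w)$, each contributes
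$$-3\Bigl(\zeta^{2k}+\sqrt{-3}\,\zeta^kz+\frac{z^2}3\Bigr)\,y_k\Bigl(1+\frac{2y_4}{y_l}+\frac{2y_5}{y_m}\Bigr).$$
For $g_2$ one replaces $(z,w)$ by $(-z,-w)$. After dividing by $-9$ we find
$$J(g_1)=\bigl(1;\sqrt{-3},\tfrac23(\sqrt{-3}-\lambda)\bigr),\quad J(g_2)=\bigl(1;-\sqrt{-3},\tfrac23(-\sqrt{-3}-\lambda)\bigr).$$
So, for $g^+=g_1-g_2$,
\begin{equation}\label{gplus}
J(g^+)\text{ is a nonzero multiple of }(0;3,2).
\end{equation}
Now $f^-$ and $g_1$ give i), while \eqref{fplus} and \eqref{gplus} give ii).

\subsection{The group $\fS_5$}
The curve $C_1$ is the $\fS_5$-curve of \ref{A55}. Let $W\subset\Sigma$ be Wiman's curve, the smooth $\fS_5$-invariant member of the pencil, of signature $(2,4,6)$. Pull it back by the double cover of $\PP^1$ branched at the points of index $2$ and $6$. We get an \'etale double cover $C_2\to W$, of genus $11$ and signature $(3,4^2)$. The transpositions act freely on $C_2$, and only the $3$-cycles have fixed points on both curves. This is the surface in table \ref{yes}. We denote by $b$, $b'$ also preimages in $C_2$ of the points above.

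On $C_1\times W$ the forms $f^+$, $g^+$ are $\fS_5$-invariant up to sign. The transposition $(45)$ acts at $(a,b)$ by $(z,w)\mapsto(-z,-w)$ and fixes their leading terms $w\,dz^2dw$ and $z\,dz\,dw^2$. So they are invariant, and their pull-backs give ii).

We prove i). Let $D$ be the orbit of $a$, which has $20$ points. If $|D-K_1|$ is not empty, it has dimension at most $2$ by Clifford's theorem. As $\fS_5$ does not embed in $PGL_3$, the group $\fA_5$ then fixes an effective divisor of degree $4$. This is impossible, since its orbits have at least $12$ points. So $H^0(2K_1)\to H^0(2K_1|_D)$ is surjective. Since $(45)$ acts freely on $C_2$, there is a $(45)$-invariant $1$-form $\omega$ with $\omega(b')\neq0$. The average of $dz^2\otimes\omega$ over the stabilizer of $a$ extends therefore to an invariant $f$, and $f(P)\neq0$.

Let $V$ be the standard representation of $\fS_5$ twisted by the sign. Since $\sum u_i^2=0$, the forms $u_i^2\vartheta$ define a $V$-valued $\omega_1$, and $\omega_1(a)\neq0$. On $C_2$ formula \eqref{CW2} gives $\mu_2(V)\geq4-3$, so there is a nonzero $V$-valued $\xi_2$. The orbit of $b'$ has $40=\deg2K_2$ points and $V$ is irreducible, hence $\xi_2(b')\neq0$. At $(a,b')$ the element $(123)$ acts on $z$ and $w$ by the same scalar. So $\omega_1(a)$ and $\xi_2(b')$ are eigenvectors for its two inverse eigenvalues $\zeta^{\pm1}$. These eigenvalues are simple, hence $g=\langle\omega_1,\xi_2\rangle$ does not vanish at $P$.

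This completes the proof of proposition \ref{K5}. \qed

\section{Families which are not components}\label{not}

At a minimal surface with $p_g=0$ the dimension of $\fM$ is at least $-\chi(T_S)=10-2K^2$. By \cite[tables 1, 2]{BP12}, this exceeds $d$ for the $28$ minimal families with $K^2\leq3$, for nine families with $K^2=4$, and for the minimal model of the non minimal surface. So these $38$ families are not components.

Apart from those in table \ref{yes}, thirteen families with $K_S^2<8$ remain. One is treated in the next section. The other twelve are in table \ref{no}, where $\iota$ is a central involution specified in the proof below. Lines 7 and 8 are the Keum--Naie surfaces of \cite{BC}.

\begin{table}[ht]
\caption{Families with further equivariant deformations}\label{no}
\renewcommand{\arraystretch}{1.2}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
&$K_S^2$&$t_1$&$t_2$&$G$&$d$&$H$&$\dim\cL^H\geq$&$\dim\cA^H\leq$\\
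\hline\hline
1&6&$2^3,4$&$2^4,4$&$\ZZ_2\times D_4$&3&centre&2&0\\
2&6&$2,4,6$&$2^4,4$&$\ZZ_2\times\fS_4$&2&$\langle\iota\rangle$&2&1\\
3&6&$2,4,10$&$2,4,6$&$\ZZ_2\times\fS_5$&0&centre&2&1\\
\hline
4&5&$2,4,6$&$2^4,3$&$\ZZ_2\times\fS_4$&2&$\langle\iota\rangle$&2&1\\
5&5&$3,4^2$&$2^4,3$&$\fS_4$&2&$\langle\iota\rangle$&2&1\\
6&5&$3,5^2$&$2^3,3$&$\fA_5$&1&$\langle\iota\rangle$&2&1\\
\hline
7&4&$2^5$&$2^5$&$\ZZ_2^3$&4&$G$&1&0\\
8&4&$2^2,4^2$&$2^2,4^2$&$\ZZ_2\times\ZZ_4$&2&$\ZZ_2^2$&1&0\\
9&4&$2^3,4$&$2^5$&$\ZZ_2\times D_4$&3&$\langle\iota\rangle$&2&1\\
10&4&$2,4,6$&$2^5$&$\ZZ_2\times\fS_4$&2&$\langle\iota\rangle$&2&0\\
11&4&$3,4^2$&$2^5$&$\fS_4$&2&$\langle\iota\rangle$&2&0\\
12&4&$2^3,4$&$2^3,4$&$\ZZ_2^4\rtimes\ZZ_2$&2&centre&1&0\\
\hline
\end{tabular}
\end{table}

\begin{prop}\label{twelve}
The bounds in table \ref{no} hold. Hence $\dim\Def(S)>d$ for all these surfaces.
\end{prop}

\begin{proof}
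In each line either $H$ is central in $G$, or $H^0(2K_1)^G=0$. So corollary \ref{crit} applies, and it is enough to prove the bounds.

We first make a remark on nodes. Suppose that an involution $h\in H$ fixes a node. Then some $(hk,k)$ with $k\in G$ fixes a point over it. Its square lies in the diagonal $G$, so it acts there by $\pm1$. Thus the square of the determinant of $(hk,k)$ is $1$, and $h$ fixes the class of $w\,dz^2dw$. As $H$ has exponent $2$, for nodal $X$ the dimension of $\cL^H$ is the number of $H$-orbits of nodes.

\medskip\noindent
\underline{Lines 2, 4, 5, 6, 9, 10, 11.} Here $C_1$ is hyperelliptic, and $\iota$ is its hyperelliptic involution. In line 6, $C_1$ is the double cover of $\PP^1$ branched on the icosahedral orbit of $20$ points. In the other lines $C_1$ has genus $3$, and it is not a plane quartic. Indeed, either $G$ contains $\ZZ_2^3$, which does not embed in $PGL_3$ (and then $\iota\in G$), or $G=\fS_4$ contains an involution without fixed points.

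We have $H^0(K_1)^H=0$, so $\cA^H=(V\otimes H^0(K_2))^G$ with $V=H^0(2K_1)^H$. This is the space of binary forms of degree $2g(C_1)-2$, on which $G$ acts through $PGL_2$.

For binary quartics, the fixed space of a rotation has codimension $2$ if the order is $2$, and $4$ otherwise. Moreover $V^G=0$, except in line 9, where it is a line. By \eqref{CW1}, $2\dim\cA^H$ is at most $12-10$ in lines 2, 4, 5, at most $10-8$ in line 9, and at most $10-10$ in lines 10, 11. In line 6 the forms have degree $16$, and we get $3\cdot8+12-34=2$.

In lines 9, 10, 11 the four nodes form at least two orbits. In lines 4, 5, 6 the points of $C_1$ fixed by elements of order $3$ are the Weierstrass points. So $\iota$ acts over $P$ and $Q$ by $(z,w)\mapsto(-z,w)$, and the coordinates $f_{00}$ and $f_{01}-g_{10}$ of $\cL$ are invariant.

In line 2, and also in line 3, $G$ has centre $\langle\iota\rangle$ and two classes $\sigma$, $\iota\sigma$ of elements of order $4$. Both signatures contain $4$, and $X$ has only nodes. So we may assume that $\sigma$ fixes a point of $C_1$ and $\iota\sigma$ a point of $C_2$. Then $\iota$ fixes one node, hence both.

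\medskip
In the remaining lines $H$ is central in $G$. The elements of $\cA^H$ are then invariant under $H$ on each factor separately.

\medskip\noindent
\underline{Lines 7, 8.} Both curves $C_i/H$ are rational, so $\cA^H=0$.

\medskip\noindent
\underline{Line 1.} Write $G=\langle\iota\rangle\times\langle\sigma,\kappa\rangle$ with $\sigma^4=\kappa^2=(\kappa\sigma)^2=1$, and put $\tau=\sigma^2$. The family is given by the spherical generators
$$(\iota,\ \iota\kappa,\ \kappa\sigma,\ \sigma^{-1}),\qquad(\iota\tau,\ \iota\tau,\ \kappa,\ \iota\kappa\sigma,\ \iota\sigma^{-1}).$$
Indeed only $\tau$ has fixed points on both curves, and it gives two nodes. As above, $H=\langle\iota,\tau\rangle$ fixes both. The curves $C_i/H$ are rational, so $\cA^H=0$.

\medskip\noindent
\underline{Line 3.} The curves $C_i/H$ are $\fS_5$-curves of signatures $(2,4,5)$ and $(2,4,6)$. The generator of order $2$ is odd in the first case and even in the second. By \eqref{CW1}, $H^0(K_1)^H$ is the standard representation $V$ twisted by the sign, and $H^0(K_2)^H=\bigwedge^2V$. Formula \eqref{CW2} gives $\mu_2(\bigwedge^2V)=6-(3+2+0)=1$ on $C_1$, and $\mu_2(V)=4-(2+1+1)=0$ on $C_2$. So $\dim\cA^H=1$.

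\medskip\noindent
\underline{Line 12.} Write $G=\langle e_1,\dots,e_4\rangle\rtimes\langle\kappa\rangle$, where $\kappa$ exchanges $e_1,e_2$ and exchanges $e_3,e_4$. The family is given by
$$(e_1,\ e_3,\ \kappa,\ \kappa e_1e_3),\qquad(e_1e_3,\ e_1e_2e_3,\ \kappa,\ \kappa e_2).$$
Only the conjugates of $\kappa$ have fixed points on both curves, and they give four nodes. The curves $C_i/H$ are elliptic, and $G$ acts on $H^0(K_i)^H$ by the character which is $-1$ on the four generators for $C_i$. On the generators for the other curve this character takes the values $(1,-1,-1,1)$. There \eqref{CW1} and \eqref{CW2} give $\mu_1=\mu_2=0$. So $\cA^H=0$.
\end{proof}

\section{The exceptional family}\label{exc}

The last family has $K_S^2=4$, four nodes, $G=\ZZ_3^2\rtimes\langle\tau\rangle$ and $t_1=t_2=(2^2,3^2)$. For a general member, $C_2$ is the curve of genus $4$
$$F=\{U^3V^3-1=k(U^3-V^3)\}\subset\PP^1\times\PP^1,$$
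with $k$ general. The group $\ZZ_3^2$ multiplies $U,V$ by cube roots of $1$, and $\tau(U,V)=(1/U,1/V)$. The subgroups $N'=\langle(\zeta,\zeta)\rangle$ and $N''=\langle(\zeta,\zeta^{-1})\rangle$ act freely on $F$. The curve $C_1$ has the same shape, with the action twisted so that $C_1/N'$ and $C_1/N''$ are rational.

\begin{theo}\label{tail}
The canonical model $X$ of a general surface of this family deforms to canonical surfaces with exactly two nodes.
\end{theo}

The map $X\to C_1/G$ comes from a family of curves with fibre $F$ over the orbifold $B_1=[C_1/G]$. We attach a tail to $B_1$ at a point of index $2$ and smooth the resulting curve in the moduli stack $\overline{\mathcal M}_4$. The obstructions vanish if we stay in the locus where the Jacobian splits.

\subsection{The tail}
The involution $j(U,V)=(-V,-U)$ of $F$ commutes with $\tau$. The involutions $\tau$, $j$, $j\tau$ have $2$, $6$, $6$ fixed points. So $W=F/\tau$ has genus $2$, the curves $E_1=F/j$ and $E_2=F/j\tau$ are elliptic, and $F/\langle\tau,j\rangle=\PP^1$. The double cover $F\to W$ is branched on a fibre $h^{-1}(\lambda_0)$ of the hyperelliptic map $h$, and is given by a line bundle $\eta$ with $2\eta=K_W$.

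Let $T$ be the double cover of $W\times\PP^1$ given by $\eta\boxtimes\hol(1)$ and branched on the graph of $h$ and on $W\times\{\lambda_0\}$. Let $B_2$ be $\PP^1$ with one orbifold point $o$ of index $2$ at $\lambda_0$. Then $T$ is the coarse space of a family of stable curves $F_\lambda$ over $B_2$, with smooth total space. The fibre over $o$ is $F$, with monodromy $\tau$. Over the six branch points of $h$ the fibres are irreducible with one node, and all other fibres are smooth.

The group $\langle\tau,j\rangle$ acts on this family. Its quotients are $W$ and two families of elliptic curves $E_{i,\lambda}\colon y^2=p_i(x)(x-\lambda)$, where $p_1,p_2$ are coprime cubics. Their Hodge bundles $\Lambda_i$ have degree $\frac12$ on $B_2$.

Glue $o$ to a point of index $2$ of $B_1$. We get a twisted stable map
$$\varphi\colon B=B_1\cup B_2\to\overline{\mathcal M}_4$$
in the sense of \cite{AV}. Its node is balanced, having index $2$.

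\begin{lemma}\label{smoothing}
The map $\varphi$ extends to a smoothing of the node of $B$.
\end{lemma}

\begin{proof}
We have a $G$-invariant orthogonal splitting $H^1(F,\QQ)=H'\oplus H''$ into the invariants of $N'$ and of $N''$. Both summands have rank $4$ and are preserved by $j$. On each of them $\tau$ has two eigenspaces of rank $2$. These are Hodge substructures, so $j$ acts on them by scalars. Up to exchanging $E_1$ and $E_2$, it follows that
$$H'=H'_+\oplus H^1(E_1),\quad H''=H''_+\oplus H^1(E_2),\quad H'_+\oplus H''_+=H^1(W).$$
These formulae extend the splitting along $B_2$. At a nodal fibre only one of the $E_{i,\lambda}$ degenerates, so the vanishing cycle lies in one summand. Write $\mathbb E'\oplus\mathbb E''$ for the corresponding splitting of the Hodge bundle on $B$.

In the Kuranishi space of any fibre, consider the locus where the splitting remains one of Hodge structures. It is defined by the four entries of the off-diagonal block of the period matrix. These are holomorphic also at a nodal fibre, if we take the vanishing cycle as one of the $a$-cycles. Their differentials are the products given by $\mathbb E'\otimes\mathbb E''\to H^0(2K_{F_\lambda})$.

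Take bases of $\mathbb E'$ and $\mathbb E''$ made of eigenvectors of $\langle\tau,j\rangle$. The four products are nonzero, as $F_\lambda$ is irreducible, and have four different characters. So they are independent, and the locus is smooth of dimension $5$. Its tangent spaces form a subbundle $\cT\subset\varphi^*T_{\overline{\mathcal M}_4}$.

We extend $\varphi$ order by order over a smoothing of $B$, requiring that locally it factors through these loci. Local extensions exist by smoothness, and the obstructions to glueing them lie in $H^1(B,\cT)$. The stack of twisted stable maps is algebraic \cite{AV}, so a formal extension suffices. It remains to show that $H^1(B_1,\cT)$ and $H^1(B_2,\cT(-o))$ vanish.

\emph{On $B_1$.} By Noether's theorem, the fibre $\cT_F^*$ is a quotient of $\Sym^2\mathbb E'\oplus\Sym^2\mathbb E''$. So every character of $\ZZ_3^2$ occurring in it is trivial on $N'$ or on $N''$. No such character occurs in $H^1(\hol_{C_1})$. Hence $H^1(B_1,\cT)=(H^1(\hol_{C_1})\otimes\cT_F)^G=0$.

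\emph{On $B_2$.} We decompose under $\langle\tau,j\rangle$. By \eqref{CW2}, the bundle of quadratic differentials splits into the invariant part of rank $4$ and the three bundles
$$\Lambda_1\otimes\Lambda_2,\qquad H^0(K_W)\otimes\Lambda_1,\qquad H^0(K_W)\otimes\Lambda_2.$$
The pull-back of the cotangent bundle of $\overline{\mathcal M}_4$ is the subsheaf of differentials with zero residue at the nodes. This residue is invariant, so the last three summands are unchanged. Dividing by $\mathbb E'\otimes\mathbb E''$, we obtain
$$\cT|_{B_2}=\Lambda_1^{-1}\oplus\Lambda_2^{-1}\oplus\cT_0,$$
where $\cT_0$ is invariant of rank $3$.

We can deform $\varphi|_{B_2}$ by composing $h$ with elements of $PGL_2$, and by moving $W$ in the smooth two-dimensional locus where $H^1(W)$ stays split. This gives sections of $\cT_0$ which generate it at a general point. A line bundle of degree at least $-1$ on $B_2$ has no $H^1$, and $\deg o=\frac12$. Hence $H^1(B_2,\cT(-o))=0$.
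\end{proof}

\subsection{Contracting the tail}

\begin{proof}[Proof of theorem \ref{tail}]
Lemma \ref{smoothing} gives a family of stable curves over a smoothing of $B$. Let $\cX$ be its coarse space, a family of surfaces over a smooth curve germ with parameter $\delta$. The central fibre is $X\cup T$, glued along $W$. Near $W$, the space $\cX$ is the quotient of a smooth family of curves over $\{zz'=\delta\}$ by an involution acting as $(z,z')\mapsto(-z,-z')$, and as $\tau$ on $F$.

In particular $X$ and $T$ are $\QQ$-Cartier, and each restricts to $W$ on the other. A general fibre $\cX_\delta$ is smooth, except for the two nodes over the second point of index $2$ of $B_1$.

Put $D=K_{\cX}+X$. The projection $p\colon T\to W$ has rational fibres, $Rp_*\hol_T=\hol_W$, and $W\subset T$ is a section. By adjunction,
$$D|_X\sim_\QQ K_X,\qquad D|_T\sim_\QQ K_T+2W\sim p^*(K_W+\eta).$$
So for $m>0$ sufficiently divisible the restrictions $H^i(T,mD)\to H^i(W,mD)$ are isomorphisms. By the Mayer--Vietoris sequence,
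$$H^i(X\cup T,mD)=H^i(X,mK_X),$$
which vanishes for $i>0$. By cohomology and base change, the relative $\operatorname{Proj}$ of $\bigoplus_nH^0(\cX,nmD)$ is a flat deformation of $X$.

For small $\epsilon>0$, the divisor $D+\epsilon X$ restricts to $K_X-\epsilon W$ on $X$ and to $p^*(K_W+\eta)+\epsilon W$ on $T$. Both are ample. Hence $K_{\cX_\delta}$ is ample, and the general fibre of this deformation is $\cX_\delta$ itself.
\end{proof}

\section{Closedness and end of the proof}\label{closed}

\begin{prop}\label{closedness}
The image in $\fM$ of each family in table \ref{yes} is closed.
\end{prop}

\begin{proof}
We may assume $d=1$, so only $C_2$ moves. Let $[S_0]$ lie in the closure. There is a family of canonical surfaces over a smooth curve germ whose central fibre is birational to $S_0$ and whose other fibres belong to our family. After a base change, its total space is birational to $(C_1\times\mathcal C)/G$, where $\mathcal C$ is a family of admissible $G$-covers with four branch points.

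The central fibre defines a divisorial valuation, which we extend to the function field of $C_1\times\mathcal C$. The corresponding divisor dominates $S_0$, so it is not ruled. Exceptional divisors over a smooth variety are ruled \cite{Ab}, and resolving $\mathcal C$ adds only rational curves. So this divisor is $C_1\times C'$, with $C'$ a component of the central fibre of $\mathcal C$.

Thus $S_0$ is birational to $(C_1\times C')/G'$, where $G'$ is the stabilizer of $C'$. In particular $g(C')\geq2$, and
$$K_{S_0}^2\leq4(g(C_1)-1)\,\Theta,\qquad\Theta:=\frac{2g(C')-2}{|G'|}.$$

Suppose that two branch points collide. Then the signature of $C'$ consists of two entries of $t_2$ and of the order $n$ of an element of $G$. If $t_2=(2^3,3)$, then $n\leq6$ and $\Theta\leq0$, which is impossible. If $t_2=(2,3^3)$, then $n\leq5$, $\Theta\leq\frac2{15}$ and $g(C_1)=4$, which contradicts $K_{S_0}^2=6$. So the central fibre of $\mathcal C$ is smooth, and $S_0$ belongs to the family.
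\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Part 1 follows from lemma \ref{KS} for the minimal families. It is trivial for the non minimal surface, which has $d=0$.

The families with $K_S^2=8$ are connected components by theorem \ref{old}. Those in table \ref{yes} are open in $\fM$ by corollary \ref{crit} and propositions \ref{rigid6}, \ref{A56}, \ref{K5}. They are closed by proposition \ref{closedness}. So c) implies b). Since $\fF$ is irreducible, b) implies a).

If a) holds, then a general point of $\fF$ has a neighbourhood in $\fM$ contained in $\fF$. In section \ref{not} we excluded this, by dimension, for $50$ of the $51$ families not listed in c). For the last one, all canonical models in $\fF$ have four nodes, and theorem \ref{tail} excludes it. So a) implies c).

The description of $\Def(S)$ follows from corollary \ref{crit}, since the singularities of $Y$ are $2A_1$ for $K_S^2=6$ and $A_2$ for $K_S^2=5$.

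Finally, different lines of table \ref{yes} are distinguished by $K_S^2$ and by the fundamental groups in \cite[table 1]{BP12}. Suppose that the two surfaces in one of the first two lines were isomorphic. The isomorphism of their canonical models $X$ lifts to the bidisc. It preserves the factors, since $t_1\neq t_2$. Hence it preserves the groups $\pi_1(C_i)$, which consist of the deck transformations acting trivially on the other factor. So it comes from an isomorphism of the two pairs of $G$-curves, up to an automorphism of $G$. The two families would then coincide, a contradiction.
\end{proof}

\end{document}
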